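\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\poly}{\mathrm{poly}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{A Short Proof that the Average Degree Can Be Estimated\\
Privately in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blocki, Grigorescu and Mukherjee proved that the average degree of an
$n$-vertex graph, if it is at least $1$, can be $(1+\rho)$-approximated with
$\eps$-edge differential privacy in time
$\sqrt n\cdot\poly(\log n,1/\rho,1/\eps)$. We give a short, self-contained
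proof of this theorem. The algorithm runs the standard non-private
estimator, rounds the result, and with small probability replaces it by a
random answer. For constant $\rho$, the running time does not depend on
$\eps$ as long as $\eps$ is at least about $1/\sqrt n$.

The proof rests on one observation. On two graphs that differ in an edge,
single samples of the standard estimator can be coupled so that they are
\emph{equal} except with probability $4/n$, however large the degrees are.
\end{abstract}

\section{Introduction}

The edges of a large network often record confidential relationships. An
algorithm that publishes a statistic of the network should then reveal
little about any one edge, and ideally it should read only a small part of
the input. The first requirement is formalized by differential privacy
(DP)~\cite{DMNS06}.

\begin{definition}[Edge differential privacy]
Two simple graphs on $V=\{1,\dots,n\}$ are \emph{edge-neighboring} if one
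is obtained from the other by adding an edge. An algorithm $\cA$ is
\emph{$\eps$-edge DP} if
$\Pr[\cA(G)\in\cS]\le e^{\eps}\Pr[\cA(G')\in\cS]$ for all edge-neighboring
$G,G'$ and all sets $\cS$ of outputs.
\end{definition}

Sivasubramaniam, Li and He~\cite{SLH20} were the first to meet both
requirements for the average degree, with an approximation factor close to
$2$. Blocki, Grigorescu and Mukherjee~\cite{BGM22} improved the factor to
$1+\rho$. Their algorithm sorts vertices into buckets by noisy degree,
treats the low-degree buckets separately, and adds Laplace noise at three
stages.

The result was later recovered from general transformations of
approximation algorithms. Blocki, Grigorescu, Mukherjee and
Zhou~\cite{BGMZ23} amplify the success probability of a non-private
algorithm, add noise using the smooth sensitivity framework, and then
convert the resulting approximate DP guarantee into a pure one.
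T\v{e}tek~\cite{Tet22} develops additive noise mechanisms calibrated to the
tails of the estimation error, and obtains the average degree through a
private form of geometric search. These are the simplest earlier proofs we
know. Both run the non-private algorithm at a finer accuracy, depending on
$\eps$, and then show that additive noise hides its error. We show that for
the average degree neither step is needed.

\subsection{Our Results}

Let $G=(V,E)$ have $n\ge3$ vertices, $m$ edges and average degree
$\bar d=2m/n$. We use the \emph{neighbor-query} model of~\cite{BGM22}. The
algorithm knows $n$ and may ask for $\deg(v)$ or for the $i$-th neighbor of
$v$, where neighbors are listed in an arbitrary order. Queries, arithmetic
operations and random draws have unit cost. A number $\tilde d$ is a
\emph{$(1+\rho)$-approximation} if $|\tilde d-\bar d|\le\rho\bar d$.

\begin{theorem}\label{thm:main}
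For every $\rho\in(0,1)$ and $\eps>0$ there is an algorithm that is
$\eps$-edge DP on all $n$-vertex graphs and has the following guarantees,
for a threshold $\eps_0=O\big(\log^3 n/(\rho^3\sqrt n)\big)$.
\begin{enumerate}[nolistsep]
\item If $\eps\ge\eps_0$, it runs in time $O(\sqrt n\log n/\rho^2)$. When
$\bar d\ge1$, it outputs a $(1+\rho)$-approximation with probability at
least $1-2/\ln n$.
\item If $\eps<\eps_0$, it runs in time
$O\big(\sqrt n\log^3 n/(\rho^3\eps)\big)$. When $\bar d\ge1$, it outputs a
$(1+\rho)$-approximation with probability at least $1-e^{-\rho\eps n/2}$.
\end{enumerate}
\end{theorem}

Theorem~1 of~\cite{BGM22} gives time
$O(\sqrt n\cdot\poly(\log(n)/\rho)\cdot\poly(1/\eps))$ and success
probability $1-o(1)$, for constant $\rho$, $\bar d\ge 1$ and
$\eps^{-1}=o(\log^{1/4}n)$. These parameters fall under Part~1 for all
large $n$. Part~2 is the ordinary Laplace mechanism. We include it so that
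the same conclusion holds whenever $\rho\eps n\to\infty$.

Without privacy, the problem goes back to Feige~\cite{Fei06}, who obtained
a $(2+\rho)$-approximation from degree queries. Goldreich and
Ron~\cite{GR08} reached $1+\rho$ by also using neighbor queries, and showed
that $\Omega(\sqrt n)$ queries are necessary when $\bar d$ is constant. We
use the simpler estimator of Seshadhri~\cite{Ses15} and Eden, Ron and
Seshadhri~\cite{ERS19}; see~\cite{ES26} for a recent exposition. The
estimator and its moment bounds (Claim~\ref{clm:moments}) are theirs. The
new ingredient is the coupling in Claim~\ref{clm:couple}.

\subsection{Organization}

Section~\ref{sec:tool} gives the privacy tool and
Section~\ref{sec:overview} gives the algorithm. We analyze privacy in
Section~\ref{sec:privacy} and accuracy in Section~\ref{sec:accuracy}, and
we set the parameters in Section~\ref{sec:proof}.
Section~\ref{sec:open} lists open questions.

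\subsection{Rare Disagreement as a Tool in Privacy Analysis}\label{sec:tool}

{\bf Background and Motivation.} A \emph{coupling} of two random variables
is a joint distribution that has them as marginals. The coupled global
sensitivity of~\cite{BGM22} measures \emph{how far apart} coupled outputs
on neighboring graphs can be. We measure instead \emph{how often} they
differ. If this is rare and there are few possible outputs, an occasional
random answer gives pure privacy. The following lemma is folklore; see
\cite{BV17} and \cite[Lemma~3.2]{HC22}. A version of it is also the last
step of the transformation in~\cite{BGMZ23}.

\begin{lemma}\label{lem:mix}
Let $\cB$ be a randomized algorithm with outputs in a finite set $R$.
Suppose that for all edge-neighboring $G,G'$ there is a coupling with
$\Pr[\cB(G)\ne\cB(G')]\le\delta$. Let $\cA$ output a uniform element of $R$
with probability $\gamma>0$, and otherwise run $\cB$. Then $\cA$ is
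$(\delta|R|/\gamma)$-edge DP.
\end{lemma}

\begin{proof}
Fix $y\in R$. The coupling gives $\Pr[\cB(G)=y]\le\Pr[\cB(G')=y]+\delta$,
and the uniform choice gives $\Pr[\cA(G')=y]\ge\gamma/|R|$. Hence
\[
\Pr[\cA(G)=y]\le\Pr[\cA(G')=y]+\delta
\le\Big(1+\frac{\delta|R|}{\gamma}\Big)\Pr[\cA(G')=y].
\]
Now use $1+x\le e^x$ and sum over $y\in\cS$.
\end{proof}

The closest use of this kind of argument that we know is due to
Fichtenberger, Gentle, Mukherjee and Sen~\cite{FGMS26}. They apply
randomized response to the decisions of property testers in the dense and
bounded-degree models, and gain privacy because the tester's sample is
unlikely to meet the changed edge.

\subsection{Technical Overview}\label{sec:overview}

{\bf The non-private estimator.} Write $u\prec v$ if $\deg(u)<\deg(v)$, or
if $\deg(u)=\deg(v)$ and $u<v$. This is a total order on $V$. The estimator
counts each edge from its earlier endpoint.

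\begin{center}
\fbox{\parbox{0.94\textwidth}{
{\bf Algorithm 1: Sample}$(G)$
\begin{enumerate}[nolistsep]
\item Pick a uniform vertex $u$. If $\deg(u)=0$, return $0$.
\item Pick a uniform neighbor $v$ of $u$.
\item Return $2\deg(u)$ if $u\prec v$, and return $0$ otherwise.
\end{enumerate}}}
\end{center}

{\bf Why it is almost private already.} The authors of~\cite{BGM22}
considered this estimator and set it aside, because one edge can change a
sample by an amount proportional to a degree. Nor can one argue that a
sample rarely meets the changed edge: in a star, $v$ is almost always the
center. However, $\deg(v)$ is used only in a comparison. Raising $\deg(v)$
can change the comparison only if $\deg(u)\ge\deg(v)$, and such a vertex
$u$ picks $v$ with probability at most $1/\deg(v)$. This cancels the number
of neighbors of $v$. So an edge changes a sample with probability $O(1/n)$,
while accuracy needs only about $\sqrt n$ samples.

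{\bf The differentially private algorithm.} Given $\rho,\gamma\in(0,1)$,
put
\[
\beta=\frac{\rho}{3},\qquad
s=\Big\lceil\frac{4\sqrt n}{\beta^2\gamma}\Big\rceil,\qquad
R=\{(1+\beta)^i: i=0,1,2,\dots\}\cap[1,n].
\]

\begin{center}
\fbox{\parbox{0.94\textwidth}{
{\bf Algorithm 2: Main DP Algorithm}
\begin{enumerate}[nolistsep]
\item Let $\hat d$ be the mean of $s$ independent runs of {\bf Sample}$(G)$.
\item Let $Y$ be the element of $R$ nearest to $\hat d$ (the smaller one in
a tie).
\item With probability $\gamma$, output a uniform element of $R$. Otherwise
output $Y$.
\end{enumerate}}}
\end{center}

\section{Privacy Analysis of Theorem~\ref{thm:main}}\label{sec:privacy}

\begin{theorem}\label{thm:privacy}
Algorithm 2 is $\eps_0$-edge DP, where $\eps_0=4s|R|/(\gamma n)$.
\end{theorem}

\begin{proof}
We first couple a single sample.

\begin{claim}\label{clm:couple}
For edge-neighboring $G,G'$, the outputs $X$ of {\bf Sample}$(G)$ and $X'$
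of {\bf Sample}$(G')$ can be coupled so that $\Pr[X\ne X']\le4/n$.
\end{claim}

\begin{proof}
By symmetry, assume that $G'$ is $G$ plus the edge $\{a,b\}$. Degrees,
neighborhoods $N(\cdot)$ and $\prec$ refer to $G$ unless stated otherwise.
Use the same $u$ in both runs. If $u\in\{a,b\}$, which has probability
$2/n$, finish the runs independently. Otherwise $u$ has the same set of
neighbors in both graphs. If this set is empty then $X=X'=0$, and if not we
use the same $v$ in both runs.

Suppose that $u\notin\{a,b\}$ and $X\ne X'$. Since $u$ has the same degree
in both graphs, $u$ and $v$ must be ordered differently in $G$ and $G'$. So
the degree of $v$ has changed, which means that $v\in\{a,b\}$ and that its
degree has gone up. Raising the degree of $v$ preserves $u\prec v$, so we
must have $v\prec u$ in $G$. In particular $\deg(u)\ge\deg(v)$.

For a fixed vertex $w$, the run on $G$ satisfies
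\[
\Pr\big[v=w\text{ and }\deg(u)\ge\deg(w)\big]
=\sum_{\substack{x\in N(w)\\ \deg(x)\ge\deg(w)}}\frac{1}{n\deg(x)}
\le\frac1n,
\]
because the sum has at most $\deg(w)$ terms, each at most $1/(n\deg(w))$.
Taking $w=a$ and $w=b$ gives $\Pr[X\ne X']\le 2/n+1/n+1/n$.
\end{proof}

Couple the $s$ samples independently in this way. By a union bound, all of
them agree except with probability $4s/n$, and when they agree so do the
two values of $Y$. Apply Lemma~\ref{lem:mix} with $\delta=4s/n$, taking
$\cB$ to be Steps 1 and 2.
\end{proof}

\section{Accuracy Analysis of Theorem~\ref{thm:main}}\label{sec:accuracy}

\begin{theorem}\label{thm:accuracy}
If $\bar d\ge1$, then Algorithm 2 outputs a $(1+\rho)$-approximation with
probability at least $1-2\gamma$.
\end{theorem}

\begin{proof}
We need the first two moments of a sample.

\begin{claim}[\cite{Ses15,ERS19}]\label{clm:moments}
The output $X$ of {\bf Sample}$(G)$ satisfies $\E[X]=\bar d$ and
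$\E[X^2]\le4\bar d\sqrt{n\bar d}$.
\end{claim}

\begin{proof}
Let $d^+(u)$ be the number of neighbors $v$ of $u$ with $u\prec v$. Each
edge is counted once, so $\sum_u d^+(u)=m$. Each of these $d^+(u)$
neighbors has degree at least $\deg(u)\ge d^+(u)$, so
$d^+(u)^2\le 2m=n\bar d$. Given a non-isolated $u$, the output is
$2\deg(u)$ with probability $d^+(u)/\deg(u)$ and is $0$ otherwise.
Therefore
\[
\E[X]=\frac1n\sum_u 2d^+(u)=\bar d,\qquad
\E[X^2]=\frac1n\sum_u4\deg(u)\,d^+(u)\le4\bar d\sqrt{n\bar d}.\qedhere
\]
\end{proof}

By Chebyshev's inequality and $\bar d\ge1$,
\[
\Pr\big[|\hat d-\bar d|>\beta\bar d\,\big]
\le\frac{\E[X^2]}{s\beta^2\bar d^{\,2}}
\le\frac{4\sqrt{n/\bar d}}{s\beta^2}\le\gamma .
\]
Suppose that $|\hat d-\bar d|\le\beta\bar d$. Since $1\le\bar d\le n$, some
$y\in R$ satisfies $y\le\bar d<(1+\beta)y$, and so
$|y-\hat d|\le2\beta\bar d$. As $Y$ is at least as close to $\hat d$ as $y$
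is,
\[
|Y-\bar d|\le|Y-\hat d|+|\hat d-\bar d|\le3\beta\bar d=\rho\bar d .
\]
Finally, Step 3 discards $Y$ with probability $\gamma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Take $\gamma=1/\ln n$. Then $s=O(\sqrt n\log n/\rho^2)$ and
$|R|\le1+\ln n/\ln(1+\beta)=O(\log n/\rho)$. So the value $\eps_0$ of
Theorem~\ref{thm:privacy} is $O\big(\log^3n/(\rho^3\sqrt n)\big)$.

If $\eps\ge\eps_0$, run Algorithm 2. It takes time $O(s+|R|)=O(s)$, and
Theorems~\ref{thm:privacy} and~\ref{thm:accuracy} give Part~1.

If $\eps<\eps_0$, the time bound of Part~2 allows $n\le n\eps_0/\eps$
degree queries. Compute $\bar d$ exactly and output $\bar d+Z$, where $Z$
has the Laplace density $\frac{\eps n}{4}e^{-\eps n|z|/2}$~\cite{DMNS06}.
One edge shifts $\bar d$ by $2/n$, which changes the output density by a
factor of at most $e^\eps$. When $\bar d\geq 1$, the failure probability is
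at most $\Pr[|Z|>\rho]=e^{-\rho\eps n/2}$.
\end{proof}

\begin{remark}[Smaller failure probability]
Take $\gamma=1/8$ and output the median of an odd number $r$ of independent
runs of Algorithm 2. Each run fails with probability at most $1/4$, so by
Hoeffding's inequality the median fails with probability at most
$e^{-r/8}$. The privacy parameters of independent runs add. Thus for any
constant $c$ we get failure probability $n^{-c}$, time
$O(\sqrt n\log n/\rho^2)$ and privacy parameter
$O\big(\log^2n/(\rho^3\sqrt n)\big)$.
\end{remark}

\begin{remark}[Other lower bounds on $\bar d$]
If the promise is $\bar d\ge d_0$ for a known $d_0\in(0,n)$, replace
$\sqrt n$ by $\sqrt{n/d_0}$ in $s$ and start the geometric sequence $R$ at
$d_0$. The proofs of Theorems~\ref{thm:privacy} and~\ref{thm:accuracy} go
through with these substitutions. This covers all graphs with
$\bar d=\Omega(1)$.
\end{remark}

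\section{Conclusions and open questions}\label{sec:open}

The standard estimator for the average degree becomes purely differentially
private after rounding and a rare random answer. The proof uses one
coupling and Chebyshev's inequality. It leaves two questions.

{\bf Dense graphs and very small $\eps$.} The black-box approach
of~\cite{BGMZ23} inherits the speed-up of the non-private algorithms on
dense graphs, whereas Algorithm 2 obtains it only when given a lower bound
on $\bar d$. What is the optimal query complexity as a joint function of
$n$, $m$, $\rho$ and $\eps$, in particular when $\eps\ll1/\sqrt n$?

{\bf Other graph parameters.} Degree orderings also underlie sublinear
estimators for triangle counts and degree moments~\cite{Ses15,ERS19}. For
which of them does an analogue of Claim~\ref{clm:couple} hold?

\end{document}
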